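\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Generalized John domains and bounded turning in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstein, Grochulska, Guo, Koskela and Nandi characterized a class of generalized John domains in $\R^n$ by homological bounded turning of the complement. They showed with a wild ball that the homotopical version is false for $n=3$, and left $n\ge4$ open. We prove that it is false for every $n\geq 4$, in both directions, and even for flat balls. For $n=3$ we prove that wildness is the only obstruction.

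We also characterize generalized John domains by the intrinsic geometry of the complement, with no hypothesis on the domain, and we find the sharp John gauge that results from bounded turning in several degrees.
\end{abstract}

\maketitle

\section{Introduction and main results}

A bounded domain $\Omega\subset\R^n$ is a \emph{John domain} if any two points $x,y\in\Omega$ can be joined by a curve whose points $z$ satisfy
\[
\min\{|z-x|,|z-y|\}\le C\,d(z,\partial\Omega).
\]
Replacing the right-hand side by $\varphi(d(z,\partial\Omega))$ leads to the generalized John domains of Guo and Koskela \cite{GK}. N\"akki and V\"ais\"al\"a \cite{NV} proved that a simply connected plane domain is John exactly when its complement has bounded turning. Using V\"ais\"al\"a's metric duality \cite{V97}, Goldstein, Grochulska, Guo, Koskela and Nandi extended this as follows. Definitions are in Section~\ref{sec:prelim}. Throughout,
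\[
X=\R^n\setminus\Omega,\qquad U=\R^n\setminus\cl\Omega .
\]

\begin{proposition}[{\cite[Theorem 1.2]{G}}]\label{prop:G}
Suppose that the domain $\Omega\subsetneq\R^n$ is locally collared and has the ball separation property, and that $H^1(\cl\Omega)=0$. Then, quantitatively, $\Omega$ is $(0,\varphi)$-John if and only if it is $\varphi$-LC-2, if and only if $U$ is homologically $(n-2,\varphi)$-bounded turning.
\end{proposition}

Ball separation cannot simply be omitted \cite[Example 3.1]{G}, and the recent extensions of the first equivalence to metric spaces \cite{GGHW,GH} retain it. Our first result says that all three hypotheses become unnecessary once single balls are replaced by families of balls.

A \emph{ball cover} is a family $\cB=\{\cl B(a,r_a)\}_{a\in A}$, with $A\subset X$ and $r_a>0$, that covers $X$. Put $\varphi\cB=\{\cl B(a,\varphi(r_a))\}$, and call $\cB$ \emph{$\varphi$-admissible} if $\varphi\cB$ is locally finite. Let $N(\cB)$ be the nerve of the sets $X\cap\cl B(a,r_a)$.

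\begin{theorem}\label{thm:char}
Let $\Omega\subsetneq\R^n$ be any domain, $0\le p\le n-2$ and $m=n-1-p$. The following are quantitatively equivalent, with absolute constants:
\begin{itemize}
\item[1)] $\Omega$ is $(p,\varphi)$-John;
\item[2)] for every $\varphi$-admissible $\cB$, each $p$-cycle in $\Omega\setminus\bigcup\varphi\cB$ bounds in $\Omega\setminus\bigcup\cB$;
\item[3)] for every $\varphi$-admissible $\cB$, the restriction $H^m_c(N(\varphi\cB))\to H^m_c(N(\cB))$ is zero.
\end{itemize}
\end{theorem}

Condition 3) depends only on the metric space $X$. It yields a criterion in terms of single balls.

\begin{theorem}\label{thm:gauge}
Let $\Omega,p,m$ be as above, with $H_p(\Omega)=0$. If $X$ is cohomologically $(q,\varphi_q)$-bounded turning for $0\le q\le m-1$, then $\Omega$ is $(p,\psi)$-John with
\[
\psi(t)=3\Phi(4t),\qquad \Phi=(3\varphi_{m-1})\circ\dots\circ(3\varphi_0).
\]
Apart from the numerical constants, this gauge is best possible.
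\end{theorem}

For $p=0$ the hypothesis $H_p(\Omega)=0$ is automatic, and the gauges $\varphi_q(t)=\max\{t,t^\alpha\}$, $0<\alpha\le1$, give the sharp exponent $\alpha^{n-1}$. For linear gauges, criteria of this kind go back to V\"ais\"al\"a \cite[Section 5]{V97}, and we claim no priority for that case of Theorem~\ref{thm:gauge}. Related quantitative uses of Alexander duality appear in \cite{V88b,Mac,KK}.

We turn to our main results. By \cite[Theorem 1.3]{G}, a suitable Alexander horned ball in $\R^3$ is uniform although $U$ is not homotopically $(1,C)$-bounded turning. The same paper leaves open whether Proposition~\ref{prop:G} holds with homotopical bounded turning when $n\ge4$. We show that neither implication holds. Call $\Omega$ a \emph{flat ball} if it is the image of the unit ball under a homeomorphism of $\R^n$. A flat ball is locally collared and has $H^1(\cl\Omega)=0$.

\begin{theorem}\label{thm:ex1}
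For every $n\ge4$ and every gauge $\varphi$ there is a flat ball $\Omega\subset\R^n$ such that
\begin{enumerate}
\item $\Omega$ is uniform;
\item $U$ is homologically $(p,C)$-bounded turning for all $0\le p\le n-2$, with $C=C(n)$;
\item $U$ is not homotopically $(p,c\varphi(c\,\cdot))$-bounded turning for any $p\ge1$ and any $c\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ex2}
For every $n\ge4$ and every gauge $\varphi$ there is a flat ball $\Omega\subset\R^n$ such that
\begin{enumerate}
\item $\Omega$ has the ball separation property;
\item $U$ is homotopically $(p,C)$-bounded turning for all $2\le p\le n-2$, with $C=C(n)$;
\item $\Omega$ is neither $(0,c\varphi(c\,\cdot))$-John nor $c\varphi(c\,\cdot)$-LC-2, for any $c\ge1$.
\end{enumerate}
\end{theorem}

In both theorems the flattening homeomorphism is locally bi-Lipschitz off one point. The domains must depend on $\varphi$, since by uniform continuity every flat ball satisfies all these conditions, for $p\le n-2$, with some gauge. The construction also shows that homological and homotopical bounded turning are not quantitatively equivalent for $n$-cells in $\R^n$, $n\ge4$. This answers, for such cells, a question of Alestalo and V\"ais\"al\"a recalled in \cite[Section 1]{G}.

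There are no flat examples in dimension three.

\begin{theorem}\label{thm:three}
Let $\Omega\subset\R^3$ be a bounded, locally collared domain with $H^1(\cl\Omega)=0$. The following are quantitatively equivalent:
\begin{itemize}
\item[1)] $\Omega$ is $\varphi$-LC-2;
\item[2)] $X$ is homologically $(1,\varphi)$-bounded turning;
\item[3)] $X$ is homotopically $(1,\varphi)$-bounded turning.
\end{itemize}
If $\partial\Omega$ is tame, then $X$ may be replaced by $U$. If it is not tame, then $U$ is not homotopically $(1,\varphi)$-bounded turning for any $\varphi$.
\end{theorem}

Thus, for bounded domains in $\R^3$, the homotopical version of Proposition~\ref{prop:G} is true if the boundary is tame or if the closed complement is used.

\subsection*{Notation and structure}
We write $\delta(x)=d(x,\partial\Omega)$, and $|g|$ for the support of a chain $g$. The groups $H_p$ are reduced singular homology groups. The groups $H^q$, $\tilde H^q$ and $H^q_c$ are ordinary, reduced and compactly supported \v Cech cohomology groups. Coefficients are integers. In \cite{G} the point $\infty$ may belong to $U$; this does not affect bounded turning in degrees $p\le n-2$.

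Section~\ref{sec:prelim} contains definitions. Theorems~\ref{thm:char} and~\ref{thm:gauge} are proved in Section~\ref{sec:char}, Theorems~\ref{thm:ex1} and~\ref{thm:ex2} in Section~\ref{sec:ex}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}. These three sections are independent. Two lemmas on uniform domains are in the Appendix.

\section{Preliminaries and definitions}\label{sec:prelim}

A \emph{gauge} is an increasing homeomorphism $\varphi$ of $[0,\infty)$ with $\varphi(t)\ge t$. A constant $C$ in place of a gauge means $t\mapsto Ct$. An implication is \emph{quantitative} if it replaces $\varphi$ by $C\varphi(C\,\cdot)$.

\subsubsection*{John domains and local connectivity}
A domain $\Omega$ is \emph{$(p,\varphi)$-John} if each $p$-cycle $z$ in $\Omega$ bounds a chain $g$ in $\Omega$ with $d(x,|z|)\le\varphi(\delta(x))$ for $x\in|g|$. It is \emph{$\varphi$-LC-2} if, for all $a\in\R^n$ and $r>0$, any two points of $\Omega\setminus B(a,\varphi(r))$ can be joined by a path in $\Omega\setminus B(a,r)$. It is \emph{locally collared} if $\cl\Omega$ is a topological manifold with boundary $\partial\Omega$.

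\subsubsection*{Bounded turning}
Following \cite{AV,G}, a set $Y\subset\R^n$ is \emph{homologically $(p,\varphi)$-bounded turning} (hlog $(p,\varphi)$-BT) if each $p$-cycle $z$ in $Y$ bounds a chain $g$ in $Y$ with $\diam|g|\le\varphi(\diam|z|)$. The \emph{homotopical} condition (htop $(p,\varphi)$-BT) is the same with maps $\Sf^p\to Y$ and their extensions to the ball. A closed set $Y$ is \emph{cohomologically $(q,\varphi)$-bounded turning} if
\[
\tilde H^q(Y\cap\cl B(a,\varphi(r)))\to\tilde H^q(Y\cap\cl B(a,r))
\]
is zero for all $a\in Y$ and $r>0$.

Suppose that $X$ is a manifold with compact boundary and interior $U$, as happens for flat balls. A collar \cite{Br} pushes $X$ into $U$ by an arbitrarily small homotopy that fixes a given compact subset of $U$. Hence \emph{$X$ and $U$ then have the same hlog and htop BT properties, quantitatively.}

\subsubsection*{Uniformity and ball separation}
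A curve in $\Omega$ satisfies the \emph{$A$-cigar condition} if each of its points $v$ cuts off a subcurve of length at most $A\delta(v)$. The domain is \emph{$A$-uniform} if any $x,y\in\Omega$ are joined by such a curve of length at most $A|x-y|$. The interior of a compact connected piecewise linear (PL) $n$-manifold in $\R^n$ is uniform, because uniformity is a local property of the boundary \cite[Section 4]{V88a}.

The quasihyperbolic metric $k_\Omega$ has length element $ds/\delta$. The \emph{ball separation property} asks for a constant $C$ such that, for each point $z$ of a quasihyperbolic geodesic, $B(z,C\delta(z))$ meets every curve in $\Omega$ joining the endpoints. Uniform domains are John and have this property; see \cite{G}.

\subsubsection*{Covers}
A locally finite cover of a closed set $F\subset\R^n$ by compact subsets $F_a$ gives a spectral sequence \cite[II.5.2]{Go}
\begin{equation}\label{eq:ss}
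E_1^{s,t}=\bigoplus_{\dim\sigma=s}H^t(F_\sigma)\ \Longrightarrow\ H_c^{s+t}(F),\qquad F_\sigma=\bigcap_{a\in\sigma}F_a .
\end{equation}
It is natural under shrinking of the sets $F_a$. If they are convex, it identifies $H_c^*(F)$ with $H^*_c$ of the nerve. Alexander duality gives $H_c^{n-1-p}(F)\cong H_p(\R^n\setminus F)$, naturally in $F$.

\subsubsection*{PL topology}
We use the uniqueness of regular neighbourhoods up to ambient isotopy, and the following facts \cite[Chapters 3 and 4]{RS}.
\begin{itemize}
\item[(P1)] A collapsible PL manifold is a PL ball.
\item[(P2)] The closure of the complement of a PL $n$-ball in $\Sf^n$ is a PL ball (Newman's theorem).
\item[(P3)] If a PL $n$-ball $P$ meets $\R^n_-=\{x_n\le0\}$ in an $(n-1)$-ball in both boundaries, then some PL homeomorphism of $\R^n$, supported in a prescribed neighbourhood of $P$, maps $\R^n_-$ onto $\R^n_-\cup P$.
\end{itemize}

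\section{Proofs of Theorems \ref{thm:char} and \ref{thm:gauge}}\label{sec:char}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:char}}]
$1)\Rightarrow2)$, with gauge $2\varphi$. Let the cycle $z$ avoid all balls $\cl B(a,2\varphi(r_a))$, and let $g$ be given by 1). If $x\in|g|\cap\cl B(a,r_a)$, then $\delta(x)\le r_a$. So $d(a,|z|)\le r_a+\varphi(r_a)$, a contradiction.

$2)\Rightarrow1)$, with gauge $3\varphi(2\,\cdot)$. Given $z\ne0$, define $r_a$ for $a\in X$ by $\varphi(r_a)=d(a,|z|)/2$. Choose $A\subset X$, finite in every bounded set, so that the balls $B(a,r_a/2)$, $a\in A$, cover $X$. Then $\cB=\{\cl B(a,r_a)\}_{a\in A}$ is $\varphi$-admissible, and $\varphi\cB$ misses $|z|$. So $z=\partial g$ with $g$ in $\Omega\setminus\bigcup\cB$. For $x\in|g|$, a nearest point of $X$ lies in some $B(a,r_a/2)$ with $a\in A$. Since $|x-a|>r_a$, we get $r_a<2\delta(x)$ and $|x-a|<2\delta(x)$. Therefore
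\[
d(x,|z|)\le|x-a|+2\varphi(r_a)\le3\varphi(2\delta(x)).
\]

$2)\Leftrightarrow3)$. Let $N'(\cB)$ be the nerve of the balls themselves. By \eqref{eq:ss} and duality, $H^m_c(N'(\cB))\cong H_p(\Omega\setminus\bigcup\cB)$, naturally. So 2) is 3) with $N'$ in place of $N$. If finitely many balls of $\cB$ have a common point, the centre of the smallest one lies in $X$ and in all the doubled balls. Hence
\[
N(\cB)\subset N'(\cB)\subset N(2\cB).
\]
It follows that 2) implies 3) with gauge $2\varphi$, and that 3) implies 2) with gauge $\varphi(2\,\cdot)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gauge}}]
By the preceding proof it suffices to verify 3) with gauge $\Phi$. We use a quantitative form of the classical comparison between a locally connected compactum and its nerves.

Let $\cB$ be $\Phi$-admissible. Put $r_a^0=r_a$ and $r_a^{i+1}=3\varphi_i(r_a^i)$, and let $X^i_\sigma=X\cap\bigcap_{a\in\sigma}\cl B(a,r_a^i)$ for $0\le i\le m$. Suppose that $i<m$ and $X^i_\sigma\neq\emptyset$, and let $a\in\sigma$ have the least radius $r=r^i_a$. Then $|a-b|\le2r_b^i$ for all $b\in\sigma$, so
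\[
X^i_\sigma\subset X\cap\cl B(a,r)\subset X\cap\cl B(a,\varphi_i(r))\subset X^{i+1}_\sigma .
\]
Consequently
\begin{equation}\label{eq:zero}
\tilde H^i(X_\sigma^{i+1})\to\tilde H^i(X^i_\sigma)\quad\text{is zero.}
\end{equation}

Let ${}^iE$ be the spectral sequence \eqref{eq:ss} of the $i$-th cover of $X$, and let $K^i_t$ be the kernel of ${}^iE_2^{m,0}\to{}^iE_{t+2}^{m,0}$. Then $K^i_0=0$. Also $K^i_{m-1}={}^iE_2^{m,0}$, because ${}^iE_{m+1}^{m,0}$ embeds in $H^m_c(X)\cong H_p(\Omega)=0$.

Let $1\le t\le m-1$. An element of $K_t^{t+1}$ equals $d_{t+1}v$ on page $t+1$, for some $v$ in row $t$. By \eqref{eq:zero}, $v$ restricts to zero in ${}^tE$. So restriction maps $K^{t+1}_t$ into $K^t_{t-1}$. Iterating, we see that ${}^mE_2^{m,0}\to{}^1E_2^{m,0}$ is zero.

Now let $u$ be a finitely supported $m$-cocycle on $N(\Phi\cB)$. Its restriction to the cover with $i=1$ is thus the coboundary of a finitely supported cochain with values $v_\sigma\in H^0(X^1_\sigma)$. By \eqref{eq:zero}, each $v_\sigma$ is constant on $X^0_\sigma$. Hence $u$ is a coboundary on $N(\cB)$. Sharpness is shown by the next example.
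\end{proof}

\begin{example}
Given gauges $\varphi_0,\dots,\varphi_{n-2}$ and $s_0>0$, put $s_{q+1}=\varphi_q(s_q)$ and $\Omega=\prod_{i=0}^{n-1}(-s_i,s_i)$. Then $X$ is cohomologically $(q,\sqrt n\,\varphi_q)$-bounded turning for $0\le q\le n-2$. If $\Omega$ is $(p,\psi)$-John, then
\[
\psi(s_0)\ge\tfrac12\,\varphi_{m-1}\circ\dots\circ\varphi_0(s_0).
\]
\end{example}

\begin{proof}
Let $a\in X$ and $K_r=a+[-r,r]^n$. The convex sets $K_r\cap\{\pm x_i\ge s_i\}$ cover $X\cap K_r$. Their nerve is the join of the sets $S_i(r)$ of signs for which they are nonempty. So $\tilde H^q(X\cap K_r)\ne0$ only if $q+1$ of the sets $S_i(r)$ have two elements and the others are empty. This forces $s_q\le r<s_{q+1}$, which cannot hold for both $r$ and $\varphi_q(r)$. The first claim follows.

Let $z$ be the boundary of $\{0\}^m\times[-s_m/2,s_m/2]^{p+1}$. Any chain bounded by $z$ contains a point $x$ whose last $p+1$ coordinates vanish. There $d(x,|z|)\ge s_m/2$ and $\delta(x)\le s_0$.
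\end{proof}

\section{Proofs of Theorems \ref{thm:ex1} and \ref{thm:ex2}}\label{sec:ex}

Both examples are obtained by removing long thin PL balls from a convex body. Each of these balls is topologically trivial, but its upper part carries topology that is killed only at its base. In this section $n\ge4$.

\subsubsection*{Construction of $\Omega$ and basic properties}
Let $Q=[-1,1]^{n-1}$, and call $x_n$ the height. Fix finitely many compact polyhedra in $Q\times[0,1]$, called \emph{blocks}. A \emph{horn of length $L$} is a union $P=T_0\cup\dots\cup T_{L-1}$, where $T_0=Q\times[0,1]$ and each other $T_i$ is a block translated by $ie_n$. We write $P(i,j)=T_i\cup\dots\cup T_j$, and we require every $P(0,j)$ to be a PL $n$-ball.

For $k\ge1$ let $P_k$ be a horn of length $L_k$, and put
\[
\ell_k=4^{-k}/100,\qquad w_k=\ell_k/L_k,\qquad A_k(x)=4^{-k}e_1+w_kx .
\]
We take every $L_k$ larger than a large constant depending on $n$ and the blocks, and so large that
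\begin{equation}\label{eq:L}
k\varphi(kw_k)\le\ell_k .
\end{equation}
With $x'=(x_1,x_n)$ and $x''=(x_2,\dots,x_{n-1})$, define
\[
\Omega_0=\{x:\ x'\in(-1,1)\times(0,1),\ |x''|<1\},\qquad\Omega=\Omega_0\setminus\bigcup_kA_kP_k .
\]
The set $A_kP_k$ has diameter at most $2\ell_k$. The balls $B_k=B(4^{-k}e_1,10\ell_k)$ are disjoint, and in $B_k$ the set $X$ coincides with $A_k(\R^n_-\cup P_k)$.

Applying (P3) inside each $B_k$ gives a homeomorphism of $\R^n$ that maps $\Omega_0$ onto $\Omega$ and is locally PL off the origin. Since $\Omega_0$ is bounded and convex, $\Omega$ is a flat ball.

\begin{lemma}\label{lem:BT}
Let $0\le p\le n-2$. Suppose that for all $k$ and $1\le i\le j<L_k$, every $p$-cycle in $P_k(i,j)$ bounds in $P_k(i-1,j)$. Then $U$ is hlog $(p,C)$-BT, where $C$ depends only on $n$ and the blocks. The same holds for maps of $\Sf^p$ and htop BT.
\end{lemma}

\begin{proof}
It suffices to treat $X$. Let $z$ be a cycle, or a map of $\Sf^p$, in $X$ of diameter $r>0$. A horn strongly deformation retracts onto its base $Q\times\{0\}$. Perform these deformations at once in all $A_kP_k$ with $\ell_k\le r$. Points move by at most $2r$, and $z$ becomes some $z'$ of diameter at most $5r$.

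The set $\R^n\setminus\Omega_0$ is bi-Lipschitz equivalent to the complement of an open ball, so it is hlog and htop $(p,C)$-BT. If $z'$ does not lie in it, then $z'$ meets some $A_kP_k$ with $\ell_k>r$, and so it lies in $B_k$. It therefore remains to prove that $Y=\R^n_-\cup P$ is $(p,C)$-BT for $P=P_k$.

Let $z$ in $Y$ have diameter $\rho$. We may assume that $z$ meets $P$. Let $T_i$ and $T_j$ be the lowest and highest blocks that it meets. Up to translation there are finitely many polyhedra $Y\cap(2Q\times[i-1,i+2])$, and each is a Lipschitz neighbourhood retract. So there is $\rho_0>0$ such that for $\rho\le\rho_0$ we can cone off $z$ and retract the cone.

Let $\rho>\rho_0$. If $z$ meets $\R^n_-\cup T_0$, then $j\le\rho+1$. In this case $z$ lies in the contractible set $P(0,j)\cup(\R^n_-\cap\cl B(0,C\rho))$. Otherwise $z$ lies in $P(i,j)$ with $i\ge1$ and $j-i\le\rho+1$, and it can be filled in $P(i-1,j)$. In both cases the filling has diameter at most $C'\rho$.
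\end{proof}

\subsubsection*{Uniformity}

\begin{lemma}\label{lem:unif}
Fix $K$. Suppose that for all $k$, each point of $\{x_n>0\}\setminus P_k$ can be joined in this set to the outside of $Q\times\R$ by a path whose height varies by at most $K$. If all $L_k$ are large compared with $K$, then $\Omega$ is uniform.
\end{lemma}

\begin{proof}
Let $I_k=\{4^{-k}\}\times[0,\ell_k]\subset\R^2$ and
\[
h(x')=\sup_k\big(nw_k-\tfrac12d(x',I_k)\big)_+,\qquad G=\{x\in\Omega_0:|x''|>h(x')\}.
\]
On $A_kP_k$ we have $|x''|\le\sqrt n\,w_k\le h(x')$, so $G\subset\Omega$. By Lemma~\ref{lem:glue}(a), $G$ is uniform. We check the hypothesis of Lemma~\ref{lem:glue}(b) on the dense set where $x''\ne0$.

If such a point $x\in\Omega$ is not in $G$, then $\xi=A_k^{-1}x\in2nQ\times(0,L_k+2n]$ for some $k$. Fix $\theta\in(0,1)$ that is not the height of a vertex in chosen triangulations of the blocks. Take $s\in\theta+\mathbb Z$ with $|s-\xi_n|\le1$, and consider
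\[
\big(\inte(10nQ)\times(s-K-4,s+K+4)\big)\setminus(\R^n_-\cup P_k).
\]
This is the interior of a compact PL manifold. Let $W$ be its component that contains the part outside $Q\times\R$. Only finitely many $W$ occur up to translation, so they are uniform with a common constant. By hypothesis, $W$ contains $B(\xi,1)\setminus(\R^n_-\cup P_k)$. It also contains the unit ball centred at $5ne_2+(s+3)e_n$, which $A_k$ maps into $G$. So we may take $G_x=A_kW$.
\end{proof}

\subsubsection*{The first family of horns}
Let $\Lambda\subset(-1,1)^2$ be a closed square with two square holes, and let
\[
H=\Lambda\times[-\tfrac12,\tfrac12]^{n-3}\subset\inte Q .
\]
Then $H$ is a regular neighbourhood of a figure eight $\Gamma$. The group $\pi_1(H)$ is free on loops $a,b$ around the holes, and $\R^{n-1}\setminus H$ is connected. We embed $H$ in itself in the spirit of Whitehead's contractible manifold \cite{Wh}.

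\begin{lemma}\label{lem:g}
There is a PL isotopy $(g_s)_{0\le s\le1}$ of $\R^{n-1}$, supported in $\inte Q$, with $g_s=\mathrm{id}$ for $s\le\frac12$, such that $g=g_1$ maps $H$ into $\inte H$. The map $g\colon H\to H$ is injective on $\pi_1$ and zero on reduced homology.
\end{lemma}

\begin{proof}
Take disjoint squares $\Delta_a,\Delta_b\subset\R^2\times\{0\}$ that are slightly larger than the holes and miss $\Gamma$. Their boundaries lie in $\inte H$ and represent $a$ and $b$. Form the band sum of the loop $a$ of $\Gamma$ with $\partial\Delta_a$, and of the loop $b$ with $\partial\Delta_b$. Since $n-1\ge3$, the bands can be taken embedded in $\inte H$, disjoint, meeting $\Gamma\cup\Delta_a\cup\Delta_b$ only at their ends, and in any homotopy classes. A half twist reverses the orientation of the added loop. So we can obtain a figure eight $\Gamma'\subset\inte H$ whose loops represent
\[
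u=a\,(ba^{-1}b^{-1}),\qquad v=b\,(a^{-1}b^{-1}a).
\]
Each band together with its square is a disc meeting $\Gamma$ in an arc. Pushing the two arcs across these discs is an ambient isotopy from $\Gamma$ to $\Gamma'$. It carries $H$ to a regular neighbourhood of $\Gamma'$, which a further isotopy fixing $\Gamma'$ moves into $\inte H$.

The words $u,v$ have zero exponent sums, so $g_*=0$ on reduced homology. They do not commute, so they freely generate a free group of rank two.
\end{proof}

Consider the block $T=\{(g_s^{-1}(y),s):y\in H,\ 0\le s\le1\}$. Let $P^\circ$ consist of $T_0$ and the sets $T_i=T+ie_n$, $1\le i<L$. The PL homeomorphism given by
\[
(y,i+s)\mapsto(g^{i-1}g_s(y),\,i+s),\qquad i\ge1,\quad0\le s\le1,
\]
and by the identity below height $1$, maps $T_i$ onto $g^{i-1}(H)\times[i,i+1]$. Each set $g^i(H)$ lies in the interior of the previous one. So $P^\circ(0,j)$ is a PL manifold that collapses to $T_0$, and $P^\circ$ is a horn by (P1). For $i\ge1$, the set $P^\circ(i,j)$ deformation retracts onto $H\times\{i\}$. Under these identifications,
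\begin{equation}\label{eq:tel}
\text{the inclusion }P^\circ(i,j)\to P^\circ(i-1,j)\text{ is homotopic to }g\colon H\to H\qquad(i\ge2).
\end{equation}

To reach the higher homotopy groups we tie a knot in the top block. Let $D$ be the closure of the first hole of $\Lambda$, let $D^+$ be a slightly larger square, and put
\[
J=[-\tfrac14,\tfrac14]^{n-3}\times[\tfrac18,\tfrac38],\qquad Z=D^+\times J,\qquad F=\partial Z\setminus(\inte D\times\partial J).
\]
Then $T\cap Z=(D^+\setminus\inte D)\times J$. This set deformation retracts onto $F$, which has the homotopy type of a circle representing $a$.

\begin{lemma}\label{lem:knot}
There is a PL embedding $e\colon D\times J\to Z$ that is the identity on $D\times\partial J$ and maps all other points into $\inte Z$, such that $E=\cl{Z\setminus e(D\times J)}$ has the following properties: the inclusion $F\subset E$ is a homology equivalence, and $\pi_p(E)\ne0$ for all $p\ge1$.
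\end{lemma}

\begin{proof}
By Zeeman \cite{Ze}, the complement of the $2$-twist-spun trefoil in $\Sf^4$ fibres over the circle, with fibre the punctured lens space $L(3,1)$. Its universal cover is thus homotopy equivalent to $\Sf^2\vee\Sf^2$. By Hilton's theorem \cite{Hi}, $\pi_p(\Sf^2\vee\Sf^2)$ contains $\mathbb Z$ for every $p\ge2$.

The complement of a spun knot retracts onto the complement of the knotted disc being spun, by $(x,w)\mapsto(x,|w|)$, $w\in\R^2$. Repeated spinning therefore gives, for each $n\ge4$, a smooth knot $\Sf^{n-2}\subset\Sf^n$ whose complement has $\pi_p\ne0$ for all $p\ge1$.

Triangulate, and take a PL tubular neighbourhood $D^+\times\Sf^{n-2}$ of this knot. Write $\Sf^{n-2}=J\cup J'$ as the double of $J$. By (P2), the closure of the complement of $D^+\times J'$ is a PL ball. It contains $D\times J$. The reflection $J'\to J$ identifies its boundary with $\partial Z$. Extend this identification by coning, and let $e$ be the restriction to $D\times J$. Then $E$ is the exterior of the knot and $F$ carries a meridian. Alexander duality gives the homology statement.
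\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex1}}]
Translate $Z,F,E$ into the top block of $P^\circ$. Put
\[
P^-=\cl{P^\circ\setminus Z},\qquad P=P^-\cup E,
\]
so that $P^-\cap E=F$. The map $e$, extended by the identity, is a PL homeomorphism of $\cl{\Sf^n\setminus P^\circ}$ onto $\cl{\Sf^n\setminus P}$. Two applications of (P2) show that $P$ is a PL ball, and so it is a horn. Build $\Omega$ from these horns.

(1) Every horizontal section of $\R^n\setminus P^\circ$ is connected. The homeomorphism just described is the identity outside $Z$ and changes heights by less than $1$. So Lemma~\ref{lem:unif} applies with $K=2$.

(2) The set $P^-(i,j)=P^-\cap P^\circ(i,j)$ is a deformation retract of $P^\circ(i,j)$. By excision and Lemma~\ref{lem:knot}, its inclusion in $P(i,j)$ is a homology equivalence. So, by \eqref{eq:tel} and Lemma~\ref{lem:g}, the inclusion $P(i,j)\to P(i-1,j)$ is zero on reduced homology for $i\ge2$. For $i=1$ its target is a ball. Now apply Lemma~\ref{lem:BT}.

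(3) Let $Y^-=P^-(1,L-1)$ and $Y=P(1,L-1)=Y^-\cup_FE$. By \eqref{eq:tel}, a generator of $\pi_1(F)$ maps to a conjugate of $g_*^{L-2}(a)\ne1$ in the free group $\pi_1(Y^-)$. Thus $\pi_1(F)$ injects into $\pi_1(Y^-)$. It also injects into $\pi_1(E)$, as homology shows.

By van Kampen's theorem, $\pi_1(E)$ injects into $\pi_1(Y)$. The universal cover $\tilde Y$ is a tree of copies of $\tilde E$ and $\tilde Y^-$, glued along copies of the contractible space $\tilde F$. Fix one copy of $\tilde E$. Each branch attached to it meets it in a single copy of $\tilde F$, and retracts onto that copy because it is a contractible subcomplex. So $\tilde Y$ retracts onto $\tilde E$. It follows that
\[
\pi_p(E)\to\pi_p(Y)\quad\text{is injective for every }p\ge1 .
\]

Take an essential map $f\colon\Sf^p\to E$ in the horn $P_k$. The image of $A_kf$ has diameter at most $2\sqrt n\,w_k$. An extension of $A_kf$ in $X$ of diameter less than $\ell_k/2$ would lie in $A_kY$, which is impossible. By \eqref{eq:L}, every extension has diameter at least $k\varphi(kw_k)/2$. Letting $k\to\infty$ proves (3) for $X$, and hence for $U$.
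\end{proof}

The last two paragraphs of the proof of Lemma~\ref{lem:BT} apply to the cell $P$ alone, in every degree. So $P$ is hlog $(p,C)$-BT for all $p$, with $C$ independent of $L$. Its htop constant is at least $L/(4\sqrt n)$ for each $p\ge1$. This proves the assertion about cells in the Introduction.

\subsubsection*{The second family of horns}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex2}}]
Let $M\subset\inte Q$ be a closed bicollar of a PL torus $(\Sf^1)^{n-2}$. The set $\R^{n-1}\setminus M$ has two components; let $V$ be the bounded one. By (P1), $P=T_0\cup(M\times[1,L])$ is a horn. Build $\Omega$ from these horns.

Each set $A_k(V\times(1,L_k))$ is a tube in $\Omega$ that is closed at the bottom and open at the top. Its cross-section at \emph{depth} $\tau\in(0,L_k-1)$ is $S_k(\tau)=A_k(V\times\{L_k-\tau\})$. Every cross-section separates $\Omega$, and $\delta\le w_k$ in the tube.

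(2) For $i\ge1$, the set $P(i,j)$ is homotopy equivalent to a torus, so $\pi_p(P(i,j))=0$ for $p\ge2$. Apply Lemma~\ref{lem:BT}.

(3) The section $S_k(L_k/2)$ lies in a ball of radius $nw_k$ centred on the axis of the horn. It separates a point near the bottom of the tube from the point $e_n/2$. Both points are at distance more than $\ell_k/3$ from the section and from the centre of this ball. So if $\Omega$ is $(0,\psi)$-John or $\psi$-LC-2, then $\psi(nw_k)\ge\ell_k/3$ for all $k$. By \eqref{eq:L}, this excludes $\psi=c\varphi(c\,\cdot)$.

(1) The domains $V\times(0,\lambda)$, $2\le\lambda\le4$, are uniform with a common constant. We first show that there is an integer $N=N(V)$ with the following property:
\begin{itemize}
\item[$(*)$] if a quasihyperbolic geodesic meets $S_k(\tau)$, then $S_k(\tau')$, and then $S_k(\tau)$ again, then $|\tau-\tau'|\le N$.
\end{itemize}
Assume that $|\tau-\tau'|>2$. Consider the piece of the tube of height $2w_k$ that adjoins $S_k(\tau)$ on the side of $S_k(\tau')$. The geodesic crosses this piece before and after reaching $S_k(\tau')$. By Lemma~\ref{lem:GO}, the two crossings meet its middle section at points $v_1,v_2$ with $\delta(v_i)\ge w_k/C$. By \eqref{eq:log}, $k_\Omega(v_1,v_2)\le C'$. Between these points the geodesic reaches $S_k(\tau')$, so $k_\Omega(v_1,v_2)\ge|\tau-\tau'|-1$. This proves $(*)$.

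Let $\Omega'$ be $\Omega$ without the points of depth at least $N+5$. It is built from the horns $P_k\cup(\cl V\times[1,L_k-N-5])$, so it is uniform by Lemma~\ref{lem:unif}. If $z\in\Omega$ has depth $\tau>N+4$, let $G(z)$ be the part of its tube with depth in $(\tau-2,\tau+2)$. For all other $z\in\Omega$, let $G(z)=\Omega'$.

The domains $G(z)$ are uniform with a common constant. The set $\Omega\cap\partial G(z)$ consists of sections $S_k(\tau')$ with $\tau'>N+2$. Each such section is at distance at least $c_0w_k$ from $z$, where $c_0>0$ depends only on the thickness of $M$.

Let $\gamma$ be a quasihyperbolic geodesic from $x$ to $y$, and let $z\in\gamma$. Apply Lemma~\ref{lem:GO} to the component of $\gamma\cap G(z)$ containing $z$. One of its endpoints $u$ satisfies $|u-z|\le C\delta(z)$. If $u\in\{x,y\}$, we are done. Otherwise $u$ lies on one of the above sections $S_k(\tau')$, and $w_k\le C\delta(z)/c_0$. Then the part $R$ of that tube with depth within $N+1$ of $\tau'$ lies in $B(z,C''\delta(z))$.

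If some curve from $x$ to $y$ avoided $R$, then $x$ and $y$ would be on the same side of $R$. So $\gamma$ would meet the same section $S_k(\tau'\pm(N+1))$ before and after $u$, contrary to $(*)$. Hence every such curve meets $B(z,C''\delta(z))$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

A closed surface in $\R^3$ is \emph{tame} if a homeomorphism of $\R^3$ makes it polyhedral. A bicollared surface is tame, and the homeomorphism can be taken arbitrarily close to the identity \cite{Bi54,Mo}. The main step is an innermost circle argument.

\begin{lemma}\label{lem:surgery}
Let $M\subset\R^3$ be a closed set which is a PL $3$-manifold, and whose boundary $\Sigma$ is a finite union of spheres. Let $B$ be an open convex polyhedron with $\partial B$ transverse to $\Sigma$, and let $B'\supset\cl B$ be an open ball. Suppose that every circle of $\Sigma\cap\partial B$ is null-homologous in $M\cap B'$. Then every loop $\gamma$ in $M\cap B$ is null-homotopic in $M\cap B'$.
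\end{lemma}

\begin{proof}
We use induction on the number of circles. If there are none, each component of $M\cap\cl B$ is bounded by spheres. It is then simply connected, by van Kampen's theorem in $\R^3$.

Otherwise take a circle $\alpha$ that bounds a disc $D\subset\partial B$ whose interior misses $\Sigma$. Thicken $D$ to $W=D\times[-1,1]\subset B'\setminus\gamma$, with $W\cap\Sigma=\alpha\times[-1,1]$ and $W\cap\partial B=D$. Put $M_1=\cl{M\setminus W}$ if $D\subset M$, and $M_1=M\cup W$ otherwise. In both cases $\partial M_1$ consists of spheres and meets $\partial B$ in fewer circles.

Suppose that $D\subset M$. Then $M\cap B'$ is $M_1\cap B'$ with a $1$-handle attached, so $H_1(M_1\cap B')\to H_1(M\cap B')$ is injective. The remaining circles therefore bound in $M_1\cap B'$. By induction, $\gamma$ contracts in $M_1\cap B'\subset M\cap B'$.

Suppose that $D\not\subset M$. Then $\alpha$ bounds in $B'$ on both sides of $\Sigma$. Since $H_2(B')=0$, the Mayer--Vietoris sequence shows that $\alpha$ bounds in $\Sigma\cap B'$. Now $\alpha$ divides its sphere into two discs. If each had a point outside $B'$, then $\alpha$ would not bound in $\Sigma\cap B'$. So one disc lies in $B'$, and $\alpha$ is null-homotopic in $M\cap B'$. Attaching the $2$-handle $W$ therefore does not change the fundamental groups of the components of $M\cap B'$. By induction $\gamma$ contracts in $M_1\cap B'$, and hence in $M\cap B'$.
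\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:three}}]
The compact orientable $3$-manifold $\cl\Omega$ has first Betti number zero, so its boundary consists of spheres. Given $\eps>0$, remove a thin collar from $\cl\Omega$. This leaves a homeomorphic copy $K\subset\Omega$ with bicollared boundary. Along the collar lines, $\cl\Omega$ deformation retracts onto $K$, and $\R^3\setminus\inte K$ onto $X$, with points moving less than $\eps$.

Let $K'\subset\R^3$ be any homeomorphic copy of $\cl\Omega$, and let $B_1$ be an open ball. Duality and the Mayer--Vietoris sequence give natural isomorphisms
\[
H_1(B_1\setminus K')\cong H^1\big(K'\cup(\Sf^3\setminus B_1)\big)\cong\tilde H^0(K'\setminus B_1).
\]
So, for open balls $B_1\subset B_2$,
\begin{equation}\label{eq:dual}
\begin{gathered}
H_1(B_1\setminus K')\to H_1(B_2\setminus K')\text{ is zero if and only if}\\
K'\setminus B_2\text{ meets at most one component of }K'\setminus B_1 .
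\end{gathered}
\end{equation}

$1)\Rightarrow3)$. Let $\gamma$ be a loop in $X$ of diameter $r>0$, let $a\in\gamma$, and take $\eps=r/2$. Choose a homeomorphism $f$ of $\R^3$ that moves points less than $\eps$ and makes $K'=f(K)$ polyhedral. Put $M=\R^3\setminus\inte K'$ and $B'=B(a,\varphi(4r)+r)$.

The preimages of two points of $K'\setminus B'$ can be joined in $\Omega\setminus B(a,4r)$. Retracting to $K$ and applying $f$ gives a path in $K'\setminus B(a,3r)$. By \eqref{eq:dual}, every $1$-cycle in $B(a,3r)\setminus K'$ bounds in $B'\setminus K'$.

Take an open convex polyhedron $B$, with boundary transverse to $\partial M$, such that $B(a,2r)\subset B$ and $\cl B\subset B(a,3r)$. The circles of $\partial M\cap\partial B$ can be pushed slightly off $K'$, so they bound in $M\cap B'$. By Lemma~\ref{lem:surgery}, $f\circ\gamma$ contracts in $M\cap B'$. Apply $f^{-1}$ and retract to $X$. This contracts $\gamma$ in a subset of $X$ of diameter at most $2\varphi(4r)+4r\le3\varphi(4r)$.

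$3)\Rightarrow2)$. A $1$-cycle is homologous within its support to a sum of loops. Filling each loop gives 2) with gauge $3\varphi$.

$2)\Rightarrow1)$. Let $x,y\in\Omega\setminus B(a,2\varphi(4r))$, and take $\eps<r$ so small that $x,y\in K$. A $1$-cycle in $B(a,r)\setminus K$ deforms, within $B(a,2r)\setminus K$, into $X$. It then bounds in $X\cap B(a,2\varphi(4r))$. By \eqref{eq:dual}, $x$ and $y$ lie in one component of $K\setminus B(a,r)$. So they can be joined by a path in the open set $\Omega\setminus\cl B(a,r/2)$.

If $\partial\Omega$ is tame, then $X$ is a manifold with interior $U$, and the remark on collars in Section~\ref{sec:prelim} applies. Finally, suppose that $U$ is htop $(1,\varphi)$-BT for some $\varphi$. Then $U$ is uniformly locally simply connected. So is $\Omega$, being the interior of a compact manifold. Bing \cite{Bi61} proved that a closed surface with uniformly locally simply connected complement is tame. This gives the last assertion.
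\end{proof}

\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

Both lemmas are of a standard type. The second is a local form of an argument of Gehring and Osgood \cite{GO}.

\begin{lemma}\label{lem:glue}
(a) Let $n\ge4$, and let $h\colon\R^2\to[0,\frac12]$ be Lipschitz. Then $\{x\in\Omega_0:|x''|>h(x')\}$ is uniform.

(b) Let the open set $\Omega$ contain a uniform domain $G$, and let $A\geq1$. Suppose that each $x$ in a dense subset of $\Omega$ either lies in $G$ or has the following property: some $A$-uniform domain $G_x\subset\Omega$, of diameter $d_x<\infty$, contains both $\Omega\cap B(x,d_x/A)$ and a ball $B(x^*,d_x/A)\subset G$. Then $\Omega$ is uniform.
\end{lemma}

\begin{proof}
On a curve with the $A$-cigar condition we have $\delta(u)\le(A+1)\delta(v)$, where $u$ is the endpoint nearer to $v$ along the curve. This gives a concatenation rule. Suppose that three consecutive curves satisfy cigar conditions, and that each outer one has length at most a constant times the value of $\delta$ at its junction. Then their union satisfies a cigar condition, quantitatively.

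(a) Write $x=(u,\omega)$, where $\omega=x''/|x''|\in\Sf^{n-3}$ and $u=(x',|x''|)$. Then $u$ ranges over a domain $D\subset\R^3$ that is bi-Lipschitz equivalent to a cube. Let $y=(\tilde u,\tilde\omega)$ and $r=|x-y|$. Choose $u^*\in D$ with $|u-u^*|\le r$ and $d(u^*,\partial D)\ge cr$.

Go from $(u,\omega)$ to $(u^*,\omega)$ along a uniform curve of $D$, rotate to $(u^*,\tilde\omega)$, and go on to $y$ along a uniform curve of $D$. The rotation is possible because $n\ge4$. Its length is at most $Cr$, because $|x''|\,|\omega-\tilde\omega|\le2r$. The rule applies, and the total length is at most $C'r$.

(b) By the rule, applied with two short segments, it suffices to join points $x,y$ of the dense set. For $x\in G$ put $x^*=x$, $d_x=0$ and $G_x=\emptyset$. If $y\in G_x$ or $x\in G_y$, use a uniform curve of that domain. Otherwise $d_x,d_y\le A|x-y|$. Join $x$ to $x^*$ in $G_x$, then $x^*$ to $y^*$ in $G$, and then $y^*$ to $y$ in $G_y$. The rule applies again, and the total length is at most $C|x-y|$.
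\end{proof}

\begin{lemma}\label{lem:GO}
Let $G\subset\Omega$ be an $A$-uniform domain, and let $\delta=d(\cdot,\partial\Omega)$. There is $C=C(A)$ such that
\begin{equation}\label{eq:log}
k_\Omega(u,v)\le C\log\Big(1+\frac{|u-v|}{\min\{\delta(u),\delta(v)\}}\Big),\qquad u,v\in\cl G\cap\Omega .
\end{equation}
If a quasihyperbolic geodesic $\gamma$ of $\Omega$ lies in $\cl G$, then each $z\in\gamma$ is within $C\delta(z)$ of an endpoint of $\gamma$.
\end{lemma}

\begin{proof}
On the first half of a uniform curve of $G$ from $u$ to $v$, at arclength $s$, we have $\delta\ge\max\{s/A,\delta(u)-s\}$. Integration gives \eqref{eq:log} in $G$, and continuity gives it in $\cl G\cap\Omega$.

Parametrize $\gamma$ by quasihyperbolic length, starting at $0$, and write $\delta(s)=\delta(\gamma(s))$. Then $|\gamma'|=\delta$, and $\log\delta$ is $1$-Lipschitz. Suppose that $\max_{[s,t]}\delta\le2\min\{\delta(s),\delta(t)\}$. Then \eqref{eq:log} gives $t-s\le C\log(1+2(t-s))$, so $t-s\le C_0$.

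Let $z=\gamma(s_1)$. Reversing $\gamma$ if necessary, assume that $\delta$ attains its maximum at some time $s\ge s_1$. Put $\mu=\max_{[0,s_1]}\delta$. Let $t_j$ be the first time with $\delta\ge2^{-j}\mu$, and let $t^*$ be the first time $s\ge s_1$ with $\delta(s)=\mu$. The previous observation gives $t^*-t_0\le C_0$ and $t_j-t_{j+1}\le C_0$. Hence $\mu\le e^{C_0}\delta(z)$, and the length of $\gamma[0,s_1]$ is at most
\[
C_0\mu+\sum_{j\ge0}C_02^{-j}\mu\le3C_0e^{C_0}\delta(z).\qedhere
\]
\end{proof}

\end{document}
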